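\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}

\title{Cherry flow: physical measures at optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

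\begin{document}

\begin{abstract}
We prove that every $C^1$ Cherry flow on the torus, with one source and one saddle, has exactly one physical measure. This was known for $C^\infty$ flows, and for $C^1$ flows with positive divergence at the saddle; in both cases the basin has full volume. We show that the basin also has full volume if the vector field is $C^{1+\mathrm{Lip}}$, or if the rotation number is of bounded type. These conditions are sharp. For any saddle eigenvalues with non-positive sum, time averages may diverge on a set of positive volume: this happens for a flow which is $C^{1+\alpha}$ for every $\alpha<1$, and for a $C^1$ flow with any prescribed rotation number of unbounded type. With two saddles, even a $C^\infty$ flow may have no physical measure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

By a \emph{Cherry flow} we mean the flow $\phi$ of a $C^1$ vector field $X$ on $\bT^2$ whose only singularities are a hyperbolic source $\tilde\sigma$ and a hyperbolic saddle $\sigma$, and which has neither periodic orbits nor saddle connections. These flows go back to Cherry~\cite{C}, and their topology is described in~\cite{PM,MSMM}. We determine how much smoothness their statistical description requires.

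Write $e_t(x)=\frac1t\int_0^t\delta_{\phi_s(x)}\,ds$. The \emph{basin} of a probability $\mu$ is
$$B(\mu)=\{x\in\bT^2:\ e_t(x)\to\mu \text{ weakly as } t\to+\infty\},$$
and $\mu$ is \emph{physical} if $B(\mu)$ has positive volume. A point $x$ is \emph{historic} if $e_t(x)$ does not converge. We denote the eigenvalues at $\sigma$ by $-\lambda_s<0<\lambda_u$, and put $\cD=\dv X(\sigma)=\lambda_u-\lambda_s$.

Yang~\cite{Y} proved that a $C^\infty$ Cherry flow has a unique physical measure, with a basin of full volume. This settled a conjecture of Saghin and Vargas, after partial results in~\cite{SV,P}. When $\cD>0$, Yang's argument works for $C^1$ flows. When $\cD\le0$, it relies on a theorem of~\cite{SV}: for a $C^\infty$ flow, $\delta_\sigma$ and $\delta_{\tilde\sigma}$ are the only ergodic measures. For $\cD<0$, Yang extends this to the Cherry flows that are $C^1$ close to a smooth one. We shall see that the theorem of~\cite{SV} does not extend to all $C^1$ flows. Nevertheless:

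\begin{main}\label{main.A}
Every $C^1$ Cherry flow has exactly one physical measure. Its basin contains almost every point of the open set $W^u(\tilde\sigma)$. Moreover, for almost every $x\in\bT^2$, this measure is an accumulation point of $e_t(x)$ as $t\to+\infty$.
\end{main}

The size of the basin is a more delicate matter. Let $\rho$ be the rotation number of the return map to a global section (Subsection~\ref{ss.cells}). It is of \emph{bounded type} if the partial quotients of its continued fraction are bounded.

\begin{main}\label{main.B}
The physical measure of a $C^1$ Cherry flow has a basin of full volume in each of the following cases:
\begin{itemize}
\item[(a)] $\cD>0$;
\item[(b)] $\rho$ is of bounded type;
\item[(c)] $\dv X$ is Lipschitz; for instance, $X$ is $C^{1+\mathrm{Lip}}$.
\end{itemize}
If {\rm (c)} holds and $\cD\le0$, then $B(\delta_\sigma)=\bT^2\setminus\{\tilde\sigma\}$.
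\end{main}

Case (a) is~\cite[Theorem B]{Y}. The last assertion is proved in~\cite{SV} for $C^\infty$ flows, using a normal form at the saddle and a uniform expansion theorem for circle maps with a flat interval. Our proof uses neither. It is an averaged form of Denjoy's argument.

The next two theorems show that (c) is optimal in the H\"older scale, and that (b) is optimal among conditions on $\rho$.

\begin{main}\label{main.C}
Let $0<\lambda_u\le\lambda_s$. There is a Cherry flow with saddle eigenvalues $\lambda_u,-\lambda_s$ whose vector field is $C^{1+\alpha}$ for every $\alpha<1$, and which has a non-empty open set of historic points.
\end{main}

\begin{main}\label{main.D}
Let $0<\lambda_u\le\lambda_s$, and let $\rho$ be an irrational number of unbounded type. There is a $C^1$ Cherry flow with saddle eigenvalues $\lambda_u,-\lambda_s$ and rotation number $\rho$ for which almost every point of a non-empty open set is historic.
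\end{main}

Thus, once the eigenvalues and the rotation number are given, \emph{all $C^1$ Cherry flows with these data have a basin of full volume if and only if $\cD>0$ or $\rho$ is of bounded type}. In both families of examples the physical measure is non-atomic, although $\cD\le0$, and its support contains the saddle. We do not determine which rotation numbers can occur in Theorem~\ref{main.C}.

Finally, the restriction to one saddle cannot be removed.

\begin{main}\label{main.E}
There is a $C^\infty$ flow on $\bT^2$ whose singularities are two hyperbolic saddles and two hyperbolic sources, which has neither periodic orbits nor saddle connections, and for which almost every point is historic. In particular it has no physical measure.
\end{main}

Andersson and Guih\'eneuf~\cite{AG} found historic behavior for irrational flows with two stopping points, which are non-hyperbolic singularities. Marchese and Palmisano~\cite{MP} recently constructed smooth Cherry flows of higher genus with a prescribed number of ergodic measures, not necessarily finite.

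Several ingredients come from earlier work. Bounding the volume of exceptional points by the Jacobian is Yang's method~\cite{Y}. Treating the closest approach to the singularity separately is customary for singular Birkhoff sums over rotations; see~\cite{AG}. Theorem~\ref{main.C} uses successive periodic approximations, as in~\cite[Section 4]{SV} and~\cite{HK}, with a conjugation in the spirit of~\cite{AK}. Theorem~\ref{main.D} adapts Denjoy's construction~\cite{D}, with the lengths of the wandering intervals given by a fixed point theorem. Theorem~\ref{main.E} exploits Bowen's heteroclinic example~\cite{T}.

\section{Preliminary}

We write $\bT=\bR/\bZ$, and $\|\theta\|$ for the distance from $\theta\in\bT$ to $0$.

\subsection{Cells and return maps}\label{ss.cells}

A \emph{cell} is a $C^1$ vector field on a closed annulus with the following properties. It enters through one boundary circle $\Sin$ and leaves through the other, $\Sout$. Its non-wandering set consists of a hyperbolic saddle and a hyperbolic source. One stable separatrix comes from the source, and the other three separatrices reach the boundary.

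Let $c$ be the point of $\Sin$ on the stable separatrix. The transition map $P$ of the cell is a \emph{gap map}: an orientation preserving $C^1$ diffeomorphism from $\Sin\setminus\{c\}$ onto $\Sout\setminus\overline G$, where $G$ is a non-empty open arc. The \emph{gap} $G$ consists of the points coming from the source. Its endpoints lie on the unstable separatrices.

A smooth circle $\cS\subset\bT^2$ transverse to a flow is a \emph{global section} if cutting the torus along $\cS$ gives a cell. We then write $f$ for the return map and $\tau$ for the return time, both defined on $\cS\setminus\{c\}$. Setting $g=f^{-1}$ outside $\overline G$ and $g(\overline G)=c$ gives a continuous monotone circle map of degree one. We denote its rotation number by $-\rho$.

We use the following classical facts (see~\cite{PM,MSMM} and~\cite[Subsections 2.1 and 5.1]{Y}). Every Cherry flow has a global section. A flow with a global section is a Cherry flow if and only if $\rho$ is irrational. Having $\cS$ as a global section is a $C^1$ open condition, and $\rho$ depends continuously on the vector field.

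Cherry's construction gives $C^\infty$ cells which are linear, with any prescribed eigenvalues, in a chart around the saddle. We call them \emph{linear cells}, and put $\ell=\lambda_s/\lambda_u$. Near the saddle the transition map is a power with exponent $\ell$, so
\begin{equation}\label{e.power}
P'(x)/d(x,c)^{\ell-1}\ \text{ has finite positive one-sided limits at } c.
\end{equation}

\begin{lemma}\label{l.gluing}
Given a linear cell and an orientation preserving $C^r$ diffeomorphism $\Psi:\Sout\to\Sin$, with $r\in\{1,\infty\}$, the cell extends to a $C^r$ vector field on $\bT^2$ with global section $\Sin$ and return map $\Psi\circ P$. The field depends continuously on a lift of $\Psi$.
\end{lemma}

\begin{proof}
Identify both circles with $\bT$. Put $\Psi^y=(1-\chi(y))\,\mathrm{id}+\chi(y)\Psi$, where $\chi:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. Attach $\bT\times[0,1]$ with the field $\partial_y+U\partial_\theta$, where $U(y,\cdot)=(\partial_y\Psi^y)\circ(\Psi^y)^{-1}$. The function $U$ is $C^r$.
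\end{proof}

\subsection{Passage near the saddle}

Let $X$ have a global section $\cS$. Parametrize $\cS$ proportionally to the flux of $X$, with total length $1$, and identify $\cS\setminus\{c\}$ with $(0,1)$. Put
$$\Delta(x)=-\log d(x,c)\ge\log2,\qquad \varphi(x)=\log f'(x)=\int_0^{\tau(x)}\dv X(\phi_t(x))\,dt.$$
The last equality is Liouville's formula. The following lemma is proved in the Appendix.

\begin{lemma}\label{l.saddle}
\begin{itemize}
\item[(a)] For each neighborhood $V$ of $\sigma$, the time spent outside $V$ by the arc $\phi_{[0,\tau(x)]}(x)$ is bounded independently of $x$.
\item[(b)] As $x\to c$, we have $\tau/\Delta\to1/\lambda_u$ and $\varphi/\Delta\to\cD/\lambda_u$. In particular $C^{-1}\Delta\le\tau\le C\Delta$ and $|\varphi|\le C\Delta$ for some constant $C$.
\item[(c)] If $\dv X$ is Lipschitz and $\cD\le0$, then $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ has bounded variation on $(0,1)$, and $\varphi_2\le0$ is non-decreasing on $(0,\frac12]$ and non-increasing on $[\frac12,1)$.
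\end{itemize}
\end{lemma}

Let $\cS^*$ be the set of points of $\cS$ whose forward orbit avoids $c$; its complement is countable. For $x\in\cS^*$ write $x_k=f^k(x)$ and $S_n\psi(x)=\sum_{k<n}\psi(x_k)$. Parts (a) and (b) give at once:

\begin{corollary}\label{c.dirac}
If $n_j\to\infty$ and $S_{n_j}\Delta(x)/n_j\to\infty$, then $e_{t_j}(x)\to\delta_\sigma$ for $t_j=S_{n_j}\tau(x)$. If $S_n\Delta(x)/n\to\infty$, then $x\in B(\delta_\sigma)$.
\end{corollary}

\subsection{Time averages for Cherry flow}

Now let $\rho$ be irrational, and put $R(\theta)=\theta+\rho$. There is a continuous monotone map $h:\cS\to\bT$ of degree one with
$$h\circ f=R\circ h,\qquad h(c)=0,\qquad h(\overline G)=\rho.$$
Only countably many fibers of $h$ are non-trivial. Hence exactly one probability $\nu$ projects to Lebesgue measure under $h$, and $\nu$ is non-atomic, $f$-invariant and ergodic. Every limit of empirical measures of $f$ projects to Lebesgue measure, so
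\begin{equation}\label{e.equi}
\tfrac1nS_n\psi(x)\to\textstyle\int\psi\,d\nu\qquad\text{for all } x\in\cS^*,\ \psi\in C^0(\cS).
\end{equation}
If $\Delta$ is $\nu$-integrable, the flow has a non-atomic invariant probability $\mu$, given by
$$\int\zeta\,d\mu=\frac{\int\zeta^*d\nu}{\int\tau\,d\nu},\qquad \zeta^*(x)=\int_0^{\tau(x)}\zeta(\phi_t(x))\,dt.$$

Put $\Delta_M=\max(\Delta-M,0)$. We call a sequence $n_j\to\infty$ \emph{tight for} $x\in\cS^*$ if
$$\lim_{M\to\infty}\limsup_{j\to\infty}\frac1{n_j}S_{n_j}\Delta_M(x)=0.$$
Let $\psi$ be continuous on $\cS\setminus\{c\}$, with $|\psi|\le C\Delta$. We write $\psi^M\in C^0(\cS)$ for the product of $\psi$ with a continuous $[0,1]$-valued function equal to $1$ on $\{\Delta\le2M\}$ and to $0$ on $\{\Delta\ge3M\}$. Then
\begin{equation}\label{e.trunc}
|\psi-\psi^M|\le2C\Delta_M.
\end{equation}

\begin{proposition}\label{p.averages}
\begin{itemize}
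\item[(a)] If $\int\Delta\,d\nu=\infty$, then $B(\delta_\sigma)=\bT^2\setminus\{\tilde\sigma\}$.
\item[(b)] Suppose $\int\Delta\,d\nu<\infty$. If some sequence is tight for $x$, then $\mu$ is an accumulation point of $e_t(x)$. If the sequence of all positive integers is tight for $x$, then $x\in B(\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Applying \eqref{e.equi} to $\min(\Delta,M)$ shows that $S_n\Delta/n\to\infty$ on $\cS^*$. Every forward orbit other than $\tilde\sigma$ meets $\cS^*$ or converges to $\sigma$, so Corollary~\ref{c.dirac} applies.

(b) By \eqref{e.equi} and \eqref{e.trunc}, along a tight sequence the averages of $\tau$ and of each $\zeta^*$, $\zeta\in C^0(\bT^2)$, converge to their $\nu$-integrals. So $e_{t_j}(x)\to\mu$ for $t_j=S_{n_j}\tau(x)$. If the whole sequence is tight, then also $\tau(x_n)=o(n)$, and the convergence holds for all times.
\end{proof}

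\subsection{Divergence}

The next lemma is a special case of a result in~\cite{Y}, proved there by Liao's theory. We give a one-dimensional proof.

\begin{lemma}\label{l.exponent}
If $\int\Delta\,d\nu<\infty$, then $\int\varphi\,d\nu\ge0$.
\end{lemma}

\begin{proof}
Otherwise, choose $\vep,\gamma>0$ with $\int(\varphi+\vep\Delta)\,d\nu<-\gamma$. There is $\delta\in(0,1)$ such that
$$d(x,y)\le\delta\,d(x,c)\quad\Longrightarrow\quad\varphi(y)\le\varphi(x)+\vep\Delta(x).$$
This follows from Lemma~\ref{l.saddle}(b) near $c$, and from uniform continuity elsewhere. By Birkhoff's theorem there are $x\in\cS^*$ and $K\ge1$ such that $h^{-1}(h(x))=\{x\}$ and, for all $n\ge0$,
$$\exp S_n(\varphi+\vep\Delta)(x)\le Ke^{-\gamma n},\qquad d(x_n,c)\ge K^{-1}e^{-\gamma n}.$$
Let $J$ be the interval of length $\delta K^{-2}$ centered at $x$. By induction,
$$|f^n(J)|\le|J|Ke^{-\gamma n}\le\delta\,d(x_n,c).$$
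So $f^n(J)$ never contains $c$, and its length tends to $0$. But $h(f^n(J))=R^n(h(J))$ has constant positive length. This contradicts the uniform continuity of $h$.
\end{proof}

\begin{lemma}\label{l.volume}
For Lebesgue almost every $x\in\cS$ there is $C(x)$ such that
$$S_n\varphi(x)+\tfrac12\Delta(x_n)\le2\log(n+1)+C(x)\qquad\text{for all } n\ge0.$$
\end{lemma}

\begin{proof}
Since $f^n$ is injective, a change of variables gives
$$\int e^{S_n\varphi(x)+\Delta(x_n)/2}\,dx\le\int d(y,c)^{-1/2}\,dy<\infty.$$
Hence $\sum_n(n+1)^{-2}e^{S_n\varphi(x)+\Delta(x_n)/2}$ is integrable, and so finite almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{main.A}}\label{s.A}

By Proposition~\ref{p.averages}(a), we may assume that $\int\Delta\,d\nu<\infty$. We show that $\mu$ is the physical measure. Let $p_n/q_n$ be the convergents of $\rho$. Recall that
$$|q_n\rho-p_n|<1/q_{n+1},\qquad \|k\rho\|>1/(2q_n)\ \text{ for } 0<k<q_n.$$

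For $0<t\le\frac12$, let $\Phi(t)=\sup\{\Delta(x):\|h(x)\|\ge t\}$. This function is non-increasing. If $\|h(x)\|\ge t$ and $x^\pm\in h^{-1}(\pm t/2)$, then each of the two arcs from $c$ to $x$ contains $x^+$ or $x^-$. So $\Phi(t)\le\Delta(x^+)+\Delta(x^-)$, and $\Phi$ is integrable. Therefore
$$\vep(M):=\int_0^{1/2}\max(\Phi(t)-M,0)\,dt\to0\qquad\text{as } M\to\infty.$$
Given $x\in\cS^*$, call a time $k$ \emph{$n$-deep} if $\|h(x_k)\|<1/(4q_n)$.

\begin{lemma}\label{l.block}
Among any $q_n$ consecutive times, at most one is $n$-deep. The sum of $\Delta_M(x_k)$ over the others is at most $8q_n\vep(M)$.
\end{lemma}

\begin{proof}
The corresponding points $h(x_k)$ are $1/(2q_n)$-separated, which gives the first assertion. If $k$ is not $n$-deep, then $\Delta_M(x_k)$ is at most the mean of $\max(\Phi-M,0)$ over the interval of length $1/(4q_n)$ with right endpoint $\|h(x_k)\|$. For the points on one side of $0$, these intervals are disjoint.
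\end{proof}

Let $a_n(x)=\Delta(x_k)$ if $k\in[0,q_n)$ is $n$-deep, and $a_n(x)=0$ if there is no such $k$. Then
\begin{equation}\label{e.block}
S_{q_n}\Delta_M(x)\le8q_n\vep(M)+a_n(x).
\end{equation}

\begin{lemma}\label{l.deep}
For Lebesgue almost every $x\in\cS$, we have $a_n(x)=o(q_n)$.
\end{lemma}

\begin{proof}
Let $k=k(n)<q_n$ be $n$-deep. No earlier time is $n$-deep, so \eqref{e.trunc} and Lemma~\ref{l.block} give
$$S_k\varphi(x)\ge S_k\varphi^M(x)-16Cq_n\vep(M).$$
For fixed $M$, by \eqref{e.equi}, \eqref{e.trunc} and Lemma~\ref{l.exponent},
$$S_k\varphi^M(x)\ge k\int\varphi^M d\nu-o(q_n)\ge-2Cq_n\int\Delta_M\,d\nu-o(q_n).$$
Letting $M\to\infty$, we get $\liminf_n S_{k(n)}\varphi(x)/q_n\ge0$. Lemma~\ref{l.volume} now gives $\Delta(x_{k(n)})=o(q_n)$ for almost every $x$.
\end{proof}

\begin{lemma}\label{l.gap}
If $x\in G$ and $a_n(x)=o(q_n)$, then $x\in B(\mu)$.
\end{lemma}

\begin{proof}
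Here $h(x_{j-1})=j\rho$ for $j\ge1$. Let $q_n\le N<q_{n+1}$. If $4N\ge q_{n+1}$, then \eqref{e.block} at level $n+1$ gives
$$S_N\Delta_M(x)\le32N\vep(M)+o(N).$$

Suppose $4N<q_{n+1}$, and put $\eta=q_n\rho-p_n$. For $1\le j\le N$ we have
$$j\rho=\frac{jp_n}{q_n}+\frac{j\eta}{q_n},\qquad \Big|\frac{j\eta}{q_n}\Big|<\frac1{4q_n}.$$
So $j-1$ is $n$-deep exactly when $j=iq_n$ is a multiple of $q_n$, and then $h(x_{j-1})=i\eta$. One of the two arcs from $c$ to $x_{iq_n-1}$ contains $x_{q_n-1}$, and the other contains $h^{-1}(\frac12)$. Hence
$$\Delta(x_{iq_n-1})\le a_n(x)+\Phi(\tfrac12).$$
Cover $[0,N)$ by at most $2N/q_n$ blocks of length $q_n$. Lemma~\ref{l.block} gives
$$S_N\Delta_M(x)\le16N\vep(M)+\frac N{q_n}\big(a_n(x)+\Phi(\tfrac12)\big)=16N\vep(M)+o(N).$$
So the sequence of all positive integers is tight for $x$, and Proposition~\ref{p.averages}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.A}]
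The orbits through a null subset of $\cS$ form a set of zero volume, and the accumulation points of $e_t(x)$ depend only on the orbit of $x$. Apart from the source and one separatrix, $W^u(\tilde\sigma)$ is the union of the orbits through $G$. So, by Lemmas~\ref{l.deep} and~\ref{l.gap}, almost every point of $W^u(\tilde\sigma)$ lies in $B(\mu)$, and $\mu$ is physical.

By \eqref{e.block} and Lemma~\ref{l.deep}, the sequence $(q_n)$ is tight for almost every $x\in\cS$. Hence $\mu$ is an accumulation point of $e_t(x)$ for almost every $x\in\bT^2$, and no other measure can be physical.
\end{proof}

\section{Proof of Theorem~\ref{main.B}}

The following proposition contains the case of a Lipschitz divergence.

\begin{proposition}\label{p.lipschitz}
If $\dv X$ is Lipschitz and $\cD\le0$, then $\int\Delta\,d\nu=\infty$.
\end{proposition}

\begin{proof}
Suppose that $\Delta$, and hence $\varphi$, is integrable. We show that $\int\varphi\,d\nu<0$, which contradicts Lemma~\ref{l.exponent}.

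Let $m$ be Lebesgue measure restricted to $\bigcup_{k\ge0}f^k(G)$. Fix a small $t>0$, and put
$$J_\theta=h^{-1}([\theta,\theta+t]),\qquad u(\theta)=\log m(J_\theta).$$
Every arc of length $t$ contains a point $k\rho$ with $k\ge1$ bounded in terms of $t$. So $u$ is bounded, and
\begin{equation}\label{e.zero}
\int_{\bT}\big(u(\theta+\rho)-u(\theta)\big)\,d\theta=0.
\end{equation}
For $-t<\theta<0$, the arc $J_{\theta+\rho}$ contains $G$. For $0<\theta<1-t$, the arc $J_\theta$ avoids $c$, and $f(J_\theta)\subset J_{\theta+\rho}$. Therefore
\begin{equation}\label{e.increment}
u(\theta+\rho)-u(\theta)\ge
\begin{cases}
\log|G|-\log m\big(h^{-1}([-t,t])\big),&-t<\theta<0,\\
\inf_{J_\theta}\varphi,&0<\theta<1-t.
\end{cases}
\end{equation}

Write $\varphi=\varphi_1+\varphi_2$ as in Lemma~\ref{l.saddle}(c), and choose $x(\theta)\in h^{-1}(\theta)$ for $0<\theta<1$. The map $\theta\mapsto x(\theta)$ is increasing and sends Lebesgue measure to $\nu$. For all but countably many $\theta\in(0,1-t)$ we have $J_\theta=[x(\theta),x(\theta+t)]$.

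We have $\inf_{J_\theta}\varphi_1\ge\varphi_1(x(\theta))-\operatorname{Var}_{J_\theta}\varphi_1$, and the variations integrate to at most $t\operatorname{Var}\varphi_1$. Hence
$$\int_0^{1-t}\inf_{J_\theta}\varphi_1\,d\theta\ge\int\varphi_1\,d\nu-Kt,\qquad K=\sup|\varphi_1|+\operatorname{Var}\varphi_1.$$
For $r>0$, the set $\{\theta\in(0,1):\varphi_2(x(\theta))\ge-r\}$ is an interval, of length $l_r$ say. So the set of $\theta\in(0,1-t)$ with $\inf_{J_\theta}\varphi_2<-r$ has measure at most
$$(1-t)-(l_r-t)=\nu\{\varphi_2<-r\}.$$
Integrating in $r$, we obtain $\int_0^{1-t}\inf_{J_\theta}\varphi_2\,d\theta\ge\int\varphi_2\,d\nu$.

Together with \eqref{e.zero} and \eqref{e.increment}, these bounds give
$$\int\varphi\,d\nu\le t\Big(K-\log|G|+\log m\big(h^{-1}([-t,t])\big)\Big).$$
The orbit of $G$ misses $h^{-1}(0)$, so $m(h^{-1}([-t,t]))\to0$ as $t\to0$. The right-hand side is therefore negative for small $t$.
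\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.B}]
The last assertion follows from Propositions~\ref{p.lipschitz} and~\ref{p.averages}(a). It also reduces (c) to (a). In cases (a) and (b) we may assume $\int\Delta\,d\nu<\infty$. It then suffices to show that the sequence of all positive integers is tight for almost every $x\in\cS$.

(a) Put $\gamma=\cD/(2\lambda_u)>0$. For large $M$ we have $\varphi-\varphi^M\ge\gamma\Delta_{3M}$. By Lemma~\ref{l.volume} and \eqref{e.equi}, for almost every $x$,
$$\gamma\limsup_n\tfrac1nS_n\Delta_{3M}(x)\le-\int\varphi^M d\nu.$$
As $M\to\infty$, the right-hand side tends to $-\int\varphi\,d\nu\le0$.

(b) We saw in Section~\ref{s.A} that $(q_n)$ is tight for almost every $x$. For $q_n\le N<q_{n+1}$ we have $S_N\Delta_M\le S_{q_{n+1}}\Delta_M$, and $q_{n+1}/N$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{main.C}}

In this section all linear cells have the given eigenvalues, so $\ell\ge1$. We make the orbits of a fixed disk approach, alternately, a periodic orbit and a saddle loop.

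\subsection{Perturbation in an annulus of periodic orbits}

\begin{definition}
A \emph{channel} of a $C^\infty$ field $X$ is a closed annulus $A\subset\bT^2$ such that the closure of $\bT^2\setminus A$ is a linear cell and, in smooth coordinates $(\theta,y)\in\bT\times[-2,2]$ on $A$,
$$X=a(\theta,y)\big(\partial_\theta+v(y)\partial_y\big),\qquad a>0,\quad v\ge0,\quad v^{-1}(0)=[-1,1].$$
\end{definition}

\begin{lemma}\label{l.channel}
Let $A$ be a channel of $X$, and let $\Psi$ be an orientation preserving $C^\infty$ diffeomorphism of $\bT$. For a sequence of values $\vep\to0$, independent of $\Psi$, there are $C^\infty$ fields $X_{\vep,\Psi}$, equal to $X$ outside $A$, such that:
\begin{itemize}
\item[(a)] the orbit entering $A$ at $(\theta,-2)$ leaves it at $(\Psi(\theta),2)$, after a time which tends to infinity uniformly as $\vep\to0$;
\item[(b)] $X_{\vep,\Psi}\to X$ in $C^{1+\alpha}$ for every $\alpha<1$.
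\end{itemize}
For fixed small $\vep$, the field varies continuously under $C^\infty$ small changes of $\Psi$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, compactly supported in $(-2,2)$, and equal to $1$ on $[-1,1]$. Put $v_\vep=v+\vep\chi$ and $\Omega(y)=\int_{-2}^y1/v_\vep$. We use only those $\vep$ for which $\Omega(2)$ is an integer. They accumulate at $0$, because $\Omega(2)\to\infty$ as $\vep\to0$.

As in Lemma~\ref{l.gluing}, take an isotopy $\Psi^y$ from the identity to $\Psi$ whose generator $U(y,\theta)$ is supported in $|y|\le\frac12$. Define, on $A$,
$$X_{\vep,\Psi}=a\Big(\partial_\theta+\frac{v_\vep(y)}{1+v_\vep(y)\,U(y,\theta-\Omega(y))}\,\partial_y\Big).$$
The orbits are the curves $\theta=\Psi^y(\theta_0)+\Omega(y)$, and $\dot y=O(\vep)$ for $|y|\le1$. This gives (a).

On the support of $U$ we have $v_\vep=\vep$ and $\Omega'=1/\vep$. The fraction therefore differs from $v_\vep$ by $-\vep^2U/(1+\vep U)$, where $U$ is evaluated at $(y,\theta-\Omega(y))$. This difference has $C^1$ norm $O(\vep)$ and $C^2$ norm $O(1)$. So its $C^{1+\alpha}$ norm is $O(\vep^{1-\alpha})$, which gives (b).
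\end{proof}

\subsection{Creating and breaking a saddle loop}

We say that a channel is \emph{adapted} to a compact set $W$ if it is disjoint from $W$, and every orbit through $W$ meets it both in the past and in the future.

\begin{lemma}\label{l.loop}
Let $W$ be a compact subset of the interior of a linear cell, all of whose orbits run from $\Sin$ to $\Sout$. There are a compact interval $J\subset\Sin\setminus\{c\}$ and a continuous family of $C^\infty$ diffeomorphisms $\Psi_t:\Sout\to\Sin$, for small $t\ge0$, with the following property. Extend the cell smoothly to $\bT^2$, so that all orbits cross the complementary annulus with holonomy $\Psi_t$. Then:
\begin{itemize}
\item[(a)] the orbits through $J$ are periodic and cross the cell once;
\item[(b)] if $t=0$, then $W\subset B(\delta_\sigma)$;
\item[(c)] for a sequence of values $t\to0^+$, the flow has a channel adapted to $W$, whose periodic orbits are those through $J$.
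\end{itemize}
\end{lemma}

\begin{proof}
Identify $\Sin\setminus\{c\}$ with $(0,1)$. Let $W'\subset(0,1)$ be the compact set of entry points of the orbits through $W$. Choose an increasing homeomorphism $F:[0,1]\to[F(0),1]$ with $F(0)>0$, smooth with positive derivative on $(0,1)$, such that:
\begin{itemize}
\item near $0$ and near $1$, $F$ is $P$ followed by an affine map;
\item $F(x)>x$, except at $1$ and on a non-degenerate compact interval $J\subset(0,1)$;
\item near $J$, $F$ is the time-one map of a smooth field $v\ge0$ with zero set $J$;
\item $W'\subset(z,F(z))$ for some $z\in(\max J,1)$.
\end{itemize}
The first two conditions are compatible because $P'$ is bounded, by \eqref{e.power}: take the affine maps with small slope. By the first condition, $F\circ P^{-1}$ extends over the gap to a $C^\infty$ diffeomorphism $\Psi_0$.

Let $\chi\ge0$ be a smooth function on $\Sin$ with $\chi(c)=1$, vanishing near $[F(0),F(z)]$. Put $\Psi_t=(\mathrm{id}+t\chi)\circ\Psi_0$. The return map is $F_t=F+t\,\chi\circ F$, modulo $1$. It equals $F$ on $[0,z]$, and it satisfies $F_t\ge F$ and $F_t(1)=1+t$. This gives (a). For $t=0$, the orbits of the points of $W'$ converge to $1$, so (b) follows from Corollary~\ref{c.dirac}.

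For $0<t<F(0)$, let $n(t)$ be the least $n$ with $F_t^n(z)\ge1$. It tends to infinity as $t\to0$, and it is locally constant wherever $F_t^{n(t)}(z)>1$. Hence $F_t^{n(t)}(z)=1$ for arbitrarily small $t>0$. Fix such a $t$. The interval $(z,F(z))$ reaches $(1,1+t)\equiv(0,t)$ without hitting $c$, and then converges to $\min J$. In the past it converges to $\max J$.

The return map near $J$ is the time-one map of $v$. So, near the annulus of periodic orbits through $J$, the flow is smoothly orbit equivalent to that of $\partial_\theta+v(y)\partial_y$. Take a thin neighborhood $A$ of this annulus, of the form $\bT\times J'$ and disjoint from $W$.

Every forward $F_t$-orbit approaches $J$ unless it hits $c$. Every backward orbit approaches $J$ unless it hits the closed gap $[t,F(0)]$. In particular, the backward orbit of $c$ and the forward orbits of the endpoints of the gap approach $J$. Thus the closure of $\bT^2\setminus A$ is a linear cell. After reparametrizing $y$, $A$ is a channel adapted to $W$.
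\end{proof}

\subsection{Proof of Theorem~\ref{main.C}}

Take a linear cell, and a small closed disk $W$ in its interior whose orbits cross it. Lemmas~\ref{l.gluing} and~\ref{l.loop}(c) give a smooth field $X_1$ with a global section $\cS$ and a channel adapted to $W$. Let $\zeta$ be a multiple of the distance to $\sigma$, so large that its average exceeds $1$ on every periodic orbit in this channel.

Call a smooth field \emph{admissible} if it agrees with $X_1$ near the singularities, has $\cS$ as a global section, and has a channel adapted to $W$ in which every periodic orbit has $\zeta$-average greater than $1$. Let $\cO_n$ be the set of $C^1$ fields with global section $\cS$ such that:
\begin{itemize}
\item[(i)] $\rho$ is not a rational number with denominator at most $n$;
\item[(ii)] each $x\in W$ has a time $T\ge n$ with $\int\zeta\,de_T(x)<1/n$;
\item[(iii)] each $x\in W$ has a time $T\ge n$ with $\int\zeta\,de_T(x)>1$.
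\end{itemize}
Since $W$ is compact, $\cO_n$ is $C^1$ open. Every admissible field satisfies (iii), because the orbits of $W$ converge to the periodic orbit $\{y=-1\}$ of the channel.

We claim that, for any $n$ and any $\alpha<1$, every admissible $X$ is a $C^{1+\alpha}$ limit of admissible fields in $\cO_n$. Let $A$ be its channel. Apply Lemma~\ref{l.loop} to the complementary cell, and consider $Y_t=X_{\vep,\Psi_t}$.

First let $t=0$ and $\vep\to0$. The periodic orbits through $J$ follow fixed arcs outside $A$, and spend longer and longer in $A$. Any limit of the invariant probabilities they carry is $X$-invariant and supported in $A$. It is therefore an average of the periodic measures of $X$ in $A$. So, for small $\vep$, all these orbits have $\zeta$-average greater than $1$. They also stay away from $\sigma$ while their periods tend to infinity. Hence they meet $\cS$ more than $n$ times, which gives (i).

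Fix such an $\vep$, so small that $Y_0$ is also as close to $X$ as required. By Lemma~\ref{l.loop}(b), $Y_0$ satisfies (ii). All these properties persist for $Y_t$ when $t$ is small. For $t$ as in Lemma~\ref{l.loop}(c), the field $Y_t$ is admissible and lies in $\cO_n$. This proves the claim.

Now choose inductively admissible fields $X_{n+1}\in\cO_n$ with
$$\|X_{n+1}-X_n\|_{C^{1+n/(n+1)}}\le r_n.$$
Take $r_n\le2^{-n}$ decreasing so fast that the limit $X_\infty$ lies in every $\cO_n$. The field $X_\infty$ is $C^{1+\alpha}$ for every $\alpha<1$, and it has the same derivative at $\sigma$ as $X_1$. By (i), it generates a Cherry flow. By (ii) and (iii), every point of $W$ is historic. \qed

\section{Proof of Theorem~\ref{main.D}}

We blow up one half-orbit and two full orbits of $R$. The half-orbit gives the orbit of the gap, and one full orbit gives the historic interval. The other keeps the return time integrable.

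The difficulty is that $f'$ must behave like $d(x,c)^{\kappa}$, where $\kappa=\ell-1\ge0$. An interval passing near $c$ is thus contracted by an amount which depends on the lengths of all the other intervals. We shall undo this contraction slowly along the orbit.

\subsection{Choice of the orbits}

Starting from $m_1=4$, choose successively multiples $m_s$ of $4$ and integers $N_s$ as follows. Put
$$\vep_s=\frac{4s}{m_s},\qquad \Gamma_{s,i}=7s(1+2\ell)^i,\qquad \Gamma_s=7s+2\ell m_s\Gamma_{s,m_s}.$$
Take $N_s\ge2^s(m_s+2)\Gamma_s$, and then $m_{s+1}$ so large that $\vep_{s+1}\le\min\{\vep_s/2,\,1/(8N_s)\}$. Thus
$$\vep_s\le1,\qquad\textstyle\sum_{r>s}\vep_r\le\min\{\vep_s,\,1/(4N_s)\}.$$

Reversing the orientation of the circle if necessary, we may assume that $\rho$ has convergents $p/q$ with $q\rho-p>0$ and $q(q\rho-p)$ arbitrarily small. In this section $p_s/q_s$ denotes a sparse sequence of such convergents, and $\eta_s=q_s\rho-p_s$. With $H_s=\sum_{r<s}2\ell\,\Gamma_rN_rq_r^2$, we choose them successively so that
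\begin{equation}\label{e.choice}
\begin{gathered}
10\cdot2^sN_s\Gamma_sq_s\eta_s<1,\qquad 10N_s\eta_s<\eta_{s-1}\quad(s\ge2),\\
H_s+3+2\log(1+4N_sq_s)\le\vep_sq_s/2.
\end{gathered}
\end{equation}
Put
$$\beta_s=-\sum_{r\ge s}m_r\eta_r,\qquad\gamma_s=\sum_{r\ge s}3N_r\eta_r,\qquad I_s=[\beta_s,\gamma_s).$$
The nested intervals $I_s$ contain $0$, and $|I_{s+1}|<\eta_s$, $|I_s|\le4N_s\eta_s$. Also $\beta_s=R^{k_s}(\beta_1)$ and $\gamma_s=R^{-l_s}(\gamma_1)$, where
$$k_s=\sum_{r<s}m_rq_r,\qquad l_s=\sum_{r<s}3N_rq_r,\qquad k_s+l_s\le H_s\le q_s/2.$$
Since $k\rho=kp_s/q_s+k\eta_s/q_s$ and $10N_s\eta_s<1/q_s$, we have:
\begin{equation}\label{e.return}
\begin{gathered}
\text{if } \theta,R^k(\theta)\in\overline{I_s}\text{ and }|k|\le6N_sq_s,\\
\text{then } q_s\mid k\ \text{ and }\ R^k(\theta)=\theta+(k/q_s)\eta_s.
\end{gathered}
\end{equation}
The points $0,\beta_1,\gamma_1$ lie on three different orbits. Otherwise, for large $s$, two of the distinct points $0,\beta_s,\gamma_s$ would be related by $R^k$ with $|k|<q_s$, contrary to \eqref{e.return}. Let
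$$Z=\{R^k(0):k\ge1\}\cup\{R^k(\beta_1):k\in\bZ\}\cup\{R^k(\gamma_1):k\in\bZ\},$$
and call $k$ the \emph{index} of the corresponding point. By \eqref{e.return}, each point of $Z\cap\overline{I_s}$ whose index has modulus at most $5N_sq_s$ appears in the following list:
\begin{equation}\label{e.list}
\begin{array}{lll}
i\eta_s,&\text{with index } iq_s,& i\ge1;\\
\beta_s+i\eta_s,&\text{with index } k_s+iq_s,& i\ge0;\\
\gamma_s-i\eta_s,&\text{with index } -l_s-iq_s,& i\ge0.
\end{array}
\end{equation}

Split $I_s\setminus I_{s+1}$ into
$$E_s=[\beta_s,\beta_{s+1})\cup[\gamma_{s+1},\eta_s)\quad\text{and}\quad F_s=[\eta_s,\gamma_s).$$
We say that the points of $Z$ in these two sets have \emph{level} $s$. Put $T=N_sq_s$ on $E_s$, $T=q_s-1$ on $F_s$, and $T=0$ outside $I_1$. A point $\theta'\in Z$ \emph{acts on} $\theta$ if $\theta=R^k(\theta')$ with $1\le k\le T(\theta')$.

\begin{lemma}\label{l.act}
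\begin{itemize}
\item[(a)] No point of level $s$ acts on $\eta_s$, or on a point with index in $[-l_s,k_s]$.
\item[(b)] For $1\le i\le m_s$, the points of level $s$ acting on $\beta_s+i\eta_s$ are among the points $\beta_s+j\eta_s$ with $0\le j<i$.
\item[(c)] At most $m_s$ points of level $s$ act on $\gamma_{s+1}$, and they lie in $[\beta_s,\beta_{s+1})$.
\item[(d)] At most $m_s+2$ points of $E_s$, and at most one point of $F_s$, act on any given point.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b), an acting point must appear in \eqref{e.list}, on the same orbit and with a smaller index. This proves (b), and also (a) for the first two orbits. On the third orbit the acting point would be $\gamma_s-i\eta_s$ with $i\ge1$, and its delay $k$ would be at least $iq_s$. This exceeds $T$ if the point lies in $F_s$. If it lies in $E_s$, then $i\ge3N_s$, and the delay again exceeds $T$.

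For (c), by \eqref{e.return} the acting points have the form $\gamma_{s+1}-j\eta_s$ with $j\ge1$. Since $|I_{s+1}|<\eta_s$, such a point lies to the left of $\beta_{s+1}$, and it belongs to $I_s$ only if $j\le m_s$.

Part (d) follows from \eqref{e.return}, since $E_s$ lies in an interval shorter than $(m_s+2)\eta_s$, and $T<q_s$ on $F_s$.
\end{proof}

\subsection{Choice of the lengths}

For $k\in\bZ$, let
$$b(k)=3+2\log(1+|k|)+\sum_{s\ge1}\vep_s\min\{|k|,m_sq_s\}.$$
We regard $b$ as a function on $Z$ through the index. We have $\sum_Ze^{-b}<\frac12$, and $b(k+1)-b(k)\to0$ as $|k|\to\infty$. Split the series defining $b$ at its $s$-th term, and use \eqref{e.choice} and $\sum_{r<s}4rq_r\le H_s$. This gives
\begin{equation}\label{e.b}
b(k)+H_s\le7sq_s\quad(|k|\le4N_sq_s),\qquad b(q_s)+H_s\le3\vep_sq_s.
\end{equation}

Let $\cK$ be the set of functions $w$ on $Z$ such that $0\le w\le e^{-b}$, $w(\beta_1)=w(\gamma_1)=e^{-3}$ and, for all $s\ge1$ and $1\le i\le m_s$,
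\begin{equation}\label{e.lower}
w(\beta_s+i\eta_s)\ge e^{-\Gamma_{s,i}q_s},\qquad w(\gamma_{s+1})\ge e^{-\Gamma_sq_s},\qquad w(\eta_s)\ge e^{-3\vep_sq_s}.
\end{equation}
The first inequality then also holds for $i=0$, by \eqref{e.choice} and the identity $\beta_{s+1}=\beta_s+m_s\eta_s$. The set $\cK$ is convex, and compact in the product topology. By \eqref{e.b}, it contains $e^{-b}$.

Given $w\in\cK$, form a circle of length $\sum w$, with base point $c=0$. For $\theta\in Z$, viewed in $(0,1)$, put
$$x_\theta=\sum_{0<\theta'<\theta}w(\theta'),\qquad A_\theta=[x_\theta,\,x_\theta+w(\theta)],$$
$$\Lambda_w(\theta)=-\log\int_0^1d\big(x_\theta+tw(\theta),c\big)^\kappa\,dt.$$
This number is finite, non-negative, and continuous in $w$.

Suppose that $\theta\in Z\cap I_1$, and that $\theta'\in Z$ equals $\theta$ or lies between $0$ and $\theta$ in $I_1$. The long way from $A_\theta$ to $c$ crosses $A_{\beta_1}$ or $A_{\gamma_1}$, whose length is at least $w(\theta')$. So the distance in the integral is at least $w(\theta')/2$ for half of the values of $t$. Hence
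\begin{equation}\label{e.Lambda}
\Lambda_w(\theta)\le\ell\log\frac2{w(\theta')}\le2\ell\log\frac1{w(\theta')}.
\end{equation}
Taking $\theta'=\beta_{s+1}$, $\gamma_{s+1}$ or $\eta_s$, we obtain
\begin{equation}\label{e.EF}
\Lambda_w\le2\ell\,\Gamma_sq_s\ \text{ on } E_s,\qquad \Lambda_w\le6\ell\vep_sq_s\le2\ell\,\Gamma_sq_s\ \text{ on } F_s.
\end{equation}

Define
$$u_w(\theta)=\sum\Big(1-\frac{k-1}{T(\theta')}\Big)\Lambda_w(\theta'),$$
where the sum is over the points $\theta'=R^{-k}(\theta)\in Z$ acting on $\theta$. By Lemma~\ref{l.act}(a) the sum is finite, so $u_w(\theta)$ is continuous in $w$.

\begin{lemma}\label{l.fixed}
There is $w\in\cK$ with $w=e^{-b-u_w}$. In particular, $w>0$.
\end{lemma}

\begin{proof}
By the Schauder--Tychonoff theorem, it suffices to show that $e^{-b-u_w}\in\cK$ for all $w\in\cK$. We have $u_w\ge0$, and no point acts on $\beta_1$ or $\gamma_1$, by Lemma~\ref{l.act}(a).

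Consider the points in \eqref{e.lower}. Their indices lie in $[-l_{s+1},k_{s+1}]$, so no point of level $r>s$ acts on them. By \eqref{e.EF}, the points of levels $r<s$ contribute at most $H_s$ to $u_w$. For level $s$ we use Lemma~\ref{l.act}(a)--(c) and \eqref{e.Lambda}. With \eqref{e.b}, this gives
\begin{align*}
(b+u_w)(\beta_s+i\eta_s)&\le7sq_s+2\ell\textstyle\sum_{j<i}\Gamma_{s,j}q_s=\Gamma_{s,i}q_s,\\
(b+u_w)(\gamma_{s+1})&\le7sq_s+2\ell m_s\Gamma_{s,m_s}q_s=\Gamma_sq_s,\\
(b+u_w)(\eta_s)&\le3\vep_sq_s.\qedhere
\end{align*}
\end{proof}

\subsection{The return map}

Fix $w$ as in Lemma~\ref{l.fixed}, and drop it from the notation. Let $\xi_s(\theta)$ be the sum of $\Lambda(\theta')/T(\theta')$ over the points $\theta'$ of level $s$ acting on $\theta$. Then $u\circ R-u=1_{I_1}\Lambda-\sum_s\xi_s$, and therefore
\begin{equation}\label{e.lengths}
\begin{gathered}
w(R(\theta))=e^{\xi(\theta)}\int_{A_\theta}d(x,c)^\kappa dx,\\
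\xi=1_{\bT\setminus I_1}\Lambda+\textstyle\sum_s\xi_s+b-b\circ R.
\end{gathered}
\end{equation}
By Lemma~\ref{l.act}(d) and \eqref{e.EF}, we have $0\le\xi_s\le2\ell\,2^{-s}+12\ell\vep_s$. So the series converges uniformly.

\begin{lemma}\label{l.psi}
There is a continuous function $\psi$ on the closed interval $[0,\sum w]$ such that $\int_{A_\theta}d(x,c)^\kappa e^{\psi(x)}dx=w(R(\theta))$ for every $\theta\in Z$.
\end{lemma}

\begin{proof}
Consider the bounded functions on $Z$ which have both one-sided limits at every point of $\bT$, these limits being equal outside $Z\cup\{0\}$. They form a vector space which is closed under uniform limits. It is also closed under composition with $R^{-1}$, with the value at $\rho$ set to $0$, because $R(Z\cup\{0\})=Z$.

This space contains $b-b\circ R$, all of whose limits vanish. It contains $1_E\Lambda$ for $E=E_s$, $F_s$ and $\bT\setminus I_1$, since these sets have their endpoints in $Z$ and stay away from $0$. Each $\xi_s$ is a finite linear combination of translates of $1_{E_s}\Lambda$ and $1_{F_s}\Lambda$. So the space contains $\xi$.

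Outside the interiors of the intervals $A_\theta$, define $\psi$ by the corresponding one-sided limits of $\xi$. Put $\omega(\theta)=\max_\pm|\xi(\theta\pm0)-\xi(\theta)|$. For each $\delta>0$, only finitely many $\theta$ have $\omega(\theta)>\delta$; otherwise a one-sided limit would fail to exist at an accumulation point.

On $A_\theta$, let $\psi$ equal a constant $\xi(\theta)+t$, except on two short intervals at the ends, where we interpolate linearly. If these intervals are short enough, \eqref{e.lengths} and the intermediate value theorem give a $t$ with $|t|\le\omega(\theta)$ for which the integral is correct. Then $|\psi-\xi(\theta)|\le\omega(\theta)$ on $A_\theta$, so $\psi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.D}]
Define, modulo $\sum w$,
$$f(x)=x_\rho+w(\rho)+\int_0^xd(y,c)^\kappa e^{\psi(y)}\,dy.$$
The intervals $A_\theta$ have full measure, and $R:Z\to Z\setminus\{\rho\}$ is a bijection preserving the cyclic order. Hence $f(A_\theta)=A_{R(\theta)}$. So $f$ is a gap map with closed gap $A_\rho$ and rotation number $\rho$, and the semi-conjugacy $h$ collapses $A_\theta$ to $\theta$.

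Take a linear cell with the given eigenvalues, and identify $\Sin$ with our circle, matching the points $c$. By \eqref{e.power}, the derivative of $f\circ P^{-1}$ has finite positive limits at the ends of the gap. So this map extends to a $C^1$ diffeomorphism $\Psi$. Lemma~\ref{l.gluing} gives a $C^1$ Cherry flow with return map $f$. Passing to the flux parametrization changes $\Delta$ only by a bounded function, so we keep the present coordinate.

By \eqref{e.lower}, $\Delta\le\Gamma_sq_s$ holds $\nu$-almost everywhere on $h^{-1}(I_s\setminus I_{s+1})$. Also $\Delta\le3$ holds $\nu$-almost everywhere outside $h^{-1}(I_1)$. By \eqref{e.choice},
$$\int\Delta\,d\nu\le3+\sum_s4N_s\eta_s\Gamma_sq_s<\infty.$$
By Section~\ref{s.A}, the non-atomic measure $\mu$ is an accumulation point of $e_t(x)$ for almost every $x$.

By \eqref{e.list}, every point of $Z\cap[-m_s\eta_s/2,0)$ has an index of modulus at least $m_sq_s/4$. The total length of the corresponding intervals is therefore at most
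$$e^{-\vep_sm_sq_s/4}=e^{-sq_s}.$$
These points include $\beta_s+i\eta_s$ for $m_s/2<i\le m_s$. Put $n_s=k_{s+1}+1\le2m_sq_s$. For every $x\in A_{\beta_1}$ we get
$$\frac1{n_s}S_{n_s}\Delta(x)\ge\frac{(m_s/2)\,sq_s}{2m_sq_s}=\frac s4\longrightarrow\infty.$$
By Corollary~\ref{c.dirac}, $\delta_\sigma$ is also an accumulation point of $e_t(x)$. Hence almost every point of the open set swept out by the interior of $A_{\beta_1}$ is historic.
\end{proof}

\section{Proof of Theorem~\ref{main.E}}

Take a linear cell with $\ell=3$. Since $P'$ is bounded, there is a smooth $\Psi$ with $\sup(\Psi\circ P)'<1$. Lemma~\ref{l.gluing} gives a continuous family of smooth fields $X_t$, $t\in\bR$, with return maps $f_t=\Psi\circ P+t$. Their rotation number $\rho(t)$ is continuous, non-decreasing and non-constant.

Let $\hat X_t$ be the lift of $X_t$ to the double cover in which a closed curve lifts to a closed curve exactly when it crosses $\cS$ an even number of times. The cover is a torus, and $\hat X_t$ has two sources and two saddles $\sigma_0,\sigma_1$. Fix a continuous function $\zeta$ on the cover with $\zeta(\sigma_0)=0$ and $\zeta(\sigma_1)=1$.

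\begin{lemma}\label{l.bowen}
Let $t$ be an endpoint of $\rho^{-1}(p/q)$, where $p/q$ is in lowest terms and $q$ is odd. For almost every point, the time averages of $\zeta$ under $\hat X_t$ have lower limit $\frac14$ and upper limit $\frac34$.
\end{lemma}

\begin{proof}
A periodic orbit of $g_t$ which avoids the endpoints of the gap has multiplier $0$ or greater than $1$. It would persist, and $\rho$ would be constant near $t$. So $g_t$ has only one periodic orbit, and this orbit passes through an endpoint of the gap and through $c$. It corresponds to a saddle loop crossing $\cS$ exactly $q$ times.

For $x\in\cS^*$, each sequence $(x_{k+jq})_j$ is monotone and cannot cross this periodic orbit. Its limit is a fixed point of $g_t^q$. Thus the orbit of $x$ is attracted to the loop. By \eqref{e.power}, successive distances $d_j$ to $c$ satisfy $d_{j+1}\asymp d_j^3$. By Lemma~\ref{l.saddle}, the ratio of consecutive passage times near the saddle tends to $3$, and each turn spends a bounded time away from the saddle.

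Since $q$ is odd, the lifted passages alternate between $\sigma_0$ and $\sigma_1$. Summing the geometric series gives the two limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.E}]
Let $K$ be the set of parameters near which $\rho$ is not constant. It is closed, non-empty and has no isolated points. The endpoints in Lemma~\ref{l.bowen} are dense in $K$, and $K\cap\rho^{-1}(\mathbb Q)$ is countable.

Let $Y_n(t)$ be the set of points whose $\zeta$-average under $\hat X_t$ is less than $\frac13$ at some time $\ge n$, and greater than $\frac23$ at another such time. This condition is open in the point and the parameter jointly. So the set $\cO_n$ of parameters for which $Y_n(t)$ has normalized volume greater than $1-2^{-n}$ is open. By Lemma~\ref{l.bowen}, $\cO_n\cap K$ is dense in $K$.

Baire's theorem gives $t\in\bigcap_n\cO_n$ with $\rho(t)$ irrational. Then $X_t$ is a Cherry flow, so $\hat X_t$ has neither periodic orbits nor saddle connections. By the Borel--Cantelli lemma, almost every point lies in $Y_n(t)$ for all large $n$, and is therefore historic.
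\end{proof}

\appendix

\section{Proof of Lemma~\ref{l.saddle}}

Choose smooth coordinates $(s,u)$ centered at $\sigma$ in which $DX(\sigma)=\operatorname{diag}(-\lambda_s,\lambda_u)$, and write $X=(X^s,X^u)$. Let $Q=[-r,r]^2$, with $r$ small. The field enters $Q$ through the sides $s=\pm r$ and leaves through the sides $u=\pm r$.

For $x$ near $c$, the arc $\phi_{[0,\tau(x)]}(x)$ has three parts. It first follows a compact piece of the stable separatrix, then crosses $Q$, and finally follows a compact piece of an unstable separatrix. The first part gives a $C^1$ local diffeomorphism between transversals, with a $C^1$ transition time, on a full neighborhood of $c$. The same holds for the last part, near the point where the unstable separatrix leaves $Q$. Since $r$ is arbitrarily small, (a) follows.

(b) The local stable manifold is a $C^1$ graph $u=\gamma(s)$ with $\gamma'(0)=0$. Put $v=u-\gamma(s)$. By invariance of the graph,
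$$\dot v=\big(X^u(s,u)-X^u(s,\gamma(s))\big)-\gamma'(s)\big(X^s(s,u)-X^s(s,\gamma(s))\big).$$
So $\dot v/v$ is uniformly close to $\lambda_u$ in $Q$ when $r$ is small. For fixed $r$, the value of $|v|$ is comparable to $d(x,c)$ at the entrance and to $1$ at the exit. Hence $\tau/\Delta\to1/\lambda_u$. By (a) and the continuity of $\dv X$, we have $\varphi/\tau\to\cD$.

(c) Put $\zeta=\dv X-\cD$, so that $\varphi=\cD\tau+\zeta^*$. We treat the two terms separately.

For small $r$, the cone field $\{|ds|\le|du|\}$ is forward invariant in $Q$. It contains the vector $\partial_u$, which is tangent to the entrance side. So $du(D\phi_t\,\partial_u)>0$ while the orbit remains in $Q$. The derivative of the crossing time of $Q$ with respect to the entrance coordinate $u$ equals $-du(D\phi_t\,\partial_u)/X^u$, evaluated at the exit. Thus, on each side, the crossing time increases as $x$ approaches $c$.

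The exit point depends monotonically on $x$ on each side of $c$, so the times of the other two parts have bounded variation. Hence $\tau=\tau_1+\tau_2$, where $\tau_1$ has bounded variation, and $\tau_2\ge0$ is non-increasing on $(0,\frac12]$ and non-decreasing on $[\frac12,1)$. Put $\varphi_2=\cD\tau_2$.

It remains to show that $\zeta^*$ has bounded variation. Let $\omega=\langle X,\cdot\rangle/|X|^2$, so that $\zeta^*(x)$ is the integral of the $1$-form $\zeta\omega$ along $\phi_{[0,\tau(x)]}(x)$. These arcs avoid a neighborhood $V$ of the source. Outside $V$, with $\varrho$ the distance to $\sigma$, we have almost everywhere
$$|\zeta|\le C\varrho,\qquad|d\zeta|\le C,\qquad|\omega|\le C/\varrho,\qquad|d\omega|\le C/\varrho^2.$$
So $\zeta\omega$ is bounded, and $|d(\zeta\omega)|\le2C^2/\varrho$ is integrable on $\bT^2\setminus V$.

For $[x,y]\subset(0,1)$, let $B$ be the union of the arcs $\phi_{[0,\tau(z)]}(z)$ with $z\in[x,y]$. The form $\zeta\omega$ is Lipschitz near $B$, and Stokes' theorem gives
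$$|\zeta^*(y)-\zeta^*(x)|\le\int_B|d(\zeta\omega)|+\int_{[x,y]}|\zeta\omega|+\int_{f([x,y])}|\zeta\omega|.$$
Non-overlapping intervals give sets $B$ with disjoint interiors. Summing over a partition, we obtain
$$\operatorname{Var}\zeta^*\le\int_{\bT^2\setminus V}|d(\zeta\omega)|+2\int_{\cS}|\zeta\omega|<\infty.$$
This proves (c), with $\varphi_1=\cD\tau_1+\zeta^*$. \qed

\end{document}
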